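\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mgn}{\overline{\mathcal M}_{g,n}}
\newcommand{\I}{\mathsf i}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\cI}{\mathcal I}
\newcommand{\GB}{\mathcal G^{\mathsf{Bur}}}
\newcommand{\GO}{\mathcal G^{\mathsf{Ok}}}
\newcommand{\GP}{\mathcal G^{\mathsf{Pol}}}

\title[Buryak--Okounkov formula for L\'evy processes]{Buryak--Okounkov formula for L\'evy processes, Hodge integrals, and Hurwitz numbers in large genus}
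\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the identity between the $n$-point formulas of Buryak and Okounkov from Brownian motion to L\'evy processes, and show that both sides equal the mean integral of a probability density over a random generalized permutohedron. We also obtain convergent formulas of all three kinds for the $n$-point function of linear Hodge integrals. They express the single Hurwitz numbers of all genera through the integral of one monomial over one polytope. We deduce the asymptotics of these numbers for large genus, uniformly in the degree and the ramification profile.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $n$-point function of the moduli spaces of curves is the series
\[
\mathcal F_n(x_1,\dots,x_n)\coloneqq\sum_{g\ge0}\int_{\Mgn}\frac1{\prod_{j=1}^n(1-x_j\psi_j)}.
\]
Here and below the unstable integrals stand for $x_1^{-2}$ and $(x_1+x_2)^{-1}$. Okounkov~\cite{Ok02} wrote $\mathcal F_n$ as an alternating sum $\mathcal F_n^{\mathsf{Ok}}$ of integrals over orthants. Buryak~\cite{Bur} started from the integrals over double ramification cycles computed in~\cite{BSSZ} and arrived at a Gaussian integral $\mathcal F_n^{\mathsf{Bur}}$. Alexandrov, Hern\'andez Iglesias, and Shadrin~\cite[Theorem 2.3]{AHS} showed directly that $\mathcal F_n^{\mathsf{Bur}}=\mathcal F_n^{\mathsf{Ok}}$, which gave a new proof of the Witten conjecture.

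Okounkov's integrand is built from Brownian motion in a linear potential. We show that the theorem of~\cite{AHS} is the Brownian case of a statement about L\'evy processes. There are three main results.
\begin{enumerate}
\item The formulas of Buryak and Okounkov type agree for every L\'evy process that has enough exponential moments and either has bounded densities or lives on $\Z$. Each of the $n$ points may carry its own drift. Both formulas are equal to a third one, which involves no cancellation (Theorem~\ref{thm:main}). The lattice case covers the stationary Gromov--Witten theory of $\mathbb P^1$, double Hurwitz numbers, and the Mari\~no--Vafa triple Hodge integrals.
\item The $n$-point function of linear Hodge integrals is given by convergent formulas of these three kinds for all real $x_j>0$ (Theorem~\ref{thm:hodge}).
\item The third formula yields an asymptotic equivalent of the connected Hurwitz numbers $H_{g,\mu}$ as $g\to\infty$, with no restriction on how $\mu$ varies with $g$ (Theorem~\ref{thm:asym}).
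\end{enumerate}

The idea of the proof is to read Okounkov's formula as an inclusion--exclusion over the faces of a polyhedron, and Buryak's formula as a sum over its vertices. The main step is to find a random \emph{convex} polyhedron whose support function, along every chain of subsets of $\{1,\dots,n\}$, is distributed as the given process tilted by the potential.

Let us indicate the closest earlier work. An operator formula for the linear Hodge $n$-point function is due to Okounkov and Pandharipande~\cite{OP2}. Formulas with cyclic products of Cauchy kernels appear in~\cite{BH}. They were extended to Hodge integrals and to general potentials, as formal series, in~\cite{Ho1,Ho2,ABDKS}. For psi-classes alone, Xu~\cite{Xu} recently gave a formula without signs, as a sum over multigraphs for each genus, and uniform large genus asymptotics are proved in~\cite{GYZ}. For the asymptotics of Hurwitz numbers with fixed genus or fixed degree see~\cite{DYZ}. Genus proportional to the degree is treated in~\cite{CLW}, for possibly disconnected covers with $\mu=(1^d)$ and up to subexponential factors. To our knowledge, the three results above are new.

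\subsection{Organization of the paper}
Section~\ref{sec:formulas} contains the formulas and the statements. The main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:hodge} treats Hodge integrals and Hurwitz numbers, and Section~\ref{sec:asym} their asymptotics.

\section{Buryak and Okounkov formulas for a L\'evy process}\label{sec:formulas}

Write $[n]=\{1,\dots,n\}$, $\zeta(x)=e^{x/2}-e^{-x/2}$, and $\xi_I=\sum_{j\in I}\xi_j$ for any vector $\xi$. Fix $x_1,\dots,x_n>0$ and real numbers $m_j$ with $m_1/x_1\le\dots\le m_n/x_n$. Put
\[
X\coloneqq x_{[n]},\qquad \omega_{ij}\coloneqq x_im_j-x_jm_i,\qquad \omega_I\coloneqq\sum_{i,j\in I,\ i<j}\omega_{ij}.
\]
To an ordered partition $(I_1,\dots,I_\ell)$ of $[n]$ we attach $S_i\coloneqq I_1\cup\dots\cup I_i$ and $t_i\coloneqq x_{S_i}-X/2$ for $0\le i\le\ell$, and $\bar t_i\coloneqq(t_{i-1}+t_i)/2$. A permutation $\sigma\in\Sn$ is regarded as the ordered partition with $I_i=\{\sigma(i)\}$.

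Let $\nu$ be a measure on $\R\setminus\{0\}$ with $\int\min(k^2,1)e^{R|k|}\nu(dk)<\infty$ for some $R>X/2$. The Laplace exponent $U$ of the process is of one of two kinds.
\begin{itemize}
\item[(C)] $U(y)=\frac\beta2y^2+\int(e^{ky}-1-ky)\nu(dk)$ with $\beta\ge0$, and $e^{tU(\I y)}$ is integrable on $\R$ for all $t>0$. We put $\mathsf X\coloneqq X$.
\item[(L)] $U(y)=\int(e^{ky}-1)\nu(dk)$ with $\nu$ supported on $\Z$, and all $m_j$ are integers. We put $\beta\coloneqq0$ and $\mathsf X\coloneqq\zeta(X)$. Densities and their integrals refer to the counting measure.
\end{itemize}

\subsection{Formula of Buryak type}
Let $U_j(y)\coloneqq U(y)+m_jy/x_j$, and let
\[
D_\sigma(y)\coloneqq\prod_{i=1}^{n-1}\frac1{y_{\sigma(i+1)}-y_{\sigma(i)}}\quad\text{in case (C)},\qquad
D_\sigma(y)\coloneqq\frac{e^{y_1-y_{\sigma(n)}}}{\prod_{i=1}^{n-1}(1-e^{y_{\sigma(i)}-y_{\sigma(i+1)}})}\quad\text{in case (L)}.
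\]
Define
\begin{equation}\label{eq:bur}
\GB\coloneqq\frac1{\mathsf X}\int\sum_{\sigma\in\Sn}D_\sigma(y)\exp\Bigl(\sum_{i=1}^n\int_{t_{i-1}}^{t_i}U_{\sigma(i)}(y_{\sigma(i)}+t)\,dt\Bigr)\prod_{j=1}^n\frac{dy_j}{2\pi\I}.
\end{equation}
The contours are upward vertical lines in case (C) and upward vertical segments of length $2\pi$ in case (L). Their real parts are small and satisfy $\operatorname{Re}y_1<\dots<\operatorname{Re}y_n$.

\subsection{Formula of Okounkov type}
Define $A_x(r)\ge0$ by $\int e^{yr}A_x(r)\,dr=\exp\int_{-x/2}^{x/2}U(y+t)\,dt$. It is a multiple of an infinitely divisible density, which we take continuous in case (C). Put
\[
\mathcal E(x_1,\dots,x_\ell;m_1,\dots,m_\ell)\coloneqq\int_{s_1,\dots,s_\ell>0}\ \prod_{j=1}^\ell e^{-x_j(s_j+s_{j+1})/2}A_{x_j}(s_{j+1}-s_j-m_j)\,ds_j,
\]
with $s_{\ell+1}=s_1$. In case (L) the integral is a sum over $s_j\in\frac12+\Z_{\ge0}$. Summing over cyclically ordered partitions of $[n]$, define
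\begin{equation}\label{eq:ok}
\GO\coloneqq\sum_{[I_1,\dots,I_\ell]}(-1)^{\ell-1}e^{\frac12\sum_i\omega_{I_i}}\,\mathcal E(x_{I_1},\dots,x_{I_\ell};m_{I_1},\dots,m_{I_\ell}).
\end{equation}

\subsection{Polyhedral formula}
For non-empty $T\subset[n]$ let $\Delta_T\subset\R^n$ be the convex hull of the basis vectors $e_j$, $j\in T$, and let
\[
w_T(k)\coloneqq\frac{e^{-|k|X/2}}{|k|}\prod_{j\in T}\bigl(e^{|k|x_j}-1\bigr).
\]
For $|T|\ge2$ let $\mathcal N_T$ be a Poisson point process of intensity $w_T\nu$. Let $G$ be a random graph that contains the edge $(i,j)$, $i<j$, with probability $1-e^{-\omega_{ij}}$. All these choices are independent. Consider the Minkowski sum
\begin{equation}\label{eq:Q}
Q\coloneqq\frac\beta2\sum_{i<j}x_ix_j\,[e_i-e_j,e_j-e_i]+\sum_{|T|\ge2}\ \sum_{k\in\mathcal N_T}k\Delta_T+\sum_{(i,j)\in G}\R_{\ge0}(e_i-e_j).
\end{equation}
Since $\int|k|w_T\,d\nu<\infty$ for $|T|\ge2$, it is almost surely a polyhedron. It lies in a hyperplane $\xi_{[n]}=\mathrm{const}$, on which we use the measure $d\xi=d\xi_1\cdots d\xi_{n-1}$. In case (L), $\int_Q$ means the sum over the integer points of $Q+\epsilon$, where $\epsilon\coloneqq e_1-\frac1n(1,\dots,1)$.

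Let $p_j$ be the infinitely divisible probability density with the Laplace transform
\[
\hat p_j(y)=\int e^{yr}p_j(r)\,dr=\exp\Bigl(m_jy+x_jU(y)+\int(e^{ky}-1)\bigl(w_{\{j\}}(k)-x_j\bigr)\nu(dk)\Bigr).
\]
Its L\'evy measure is $w_{\{j\}}\nu$. Define
\[
\GP\coloneqq\frac M{\mathsf X}\,\E\int_Q\prod_{j=1}^np_j(-\xi_j)\,d\xi,\qquad M\coloneqq\exp\Bigl(\frac{\omega_{[n]}}2+\int_{-X/2}^{X/2}U(t)\,dt\Bigr).
\]

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
In both cases \textup{(C)} and \textup{(L)}, and for all $n\ge1$, we have $\GB=\GO=\GP$. The common value lies between $0$ and the term of~\eqref{eq:ok} with $\ell=1$.
\end{theorem}

To recover the theorem of~\cite{AHS}, take $U=y^2/2$ and $m=0$, and multiply by $\prod_j\sqrt{2\pi/x_j}$. Then $A_x(r)=(2\pi x)^{-1/2}e^{x^3/24-r^2/2x}$, so~\eqref{eq:ok} becomes $\mathcal F_n^{\mathsf{Ok}}$ after the $s_j$ are rescaled by $2^{1/3}$. The integrand of~\eqref{eq:bur} is entire, and the substitution $y_j=-\I a_j/x_j$ gives $\mathcal F_n^{\mathsf{Bur}}$ in the form of~\cite[Corollary 3.2]{AHS}.

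\subsection{Hodge integrals and Hurwitz numbers}
Let $\Lambda(t)\coloneqq\sum_i(-t)^{-i}\lambda_i$ and
\[
\mathcal H_n(x;u)\coloneqq\sum_{g\ge0}u^{2g}\int_{\Mgn}\frac{\Lambda(1)}{\prod_j(1-x_j\psi_j)}.
\]
Its terms of top degree in each genus form $\mathcal F_n$. For $u>0$ put
\begin{gather*}
P\coloneqq\bigl\{\xi\in\R^n:\ \xi_{[n]}=\zeta(uX),\ \ \xi_S\ge e^{-uX/2}(e^{ux_S}-1)\text{ for all }S\subset[n]\bigr\},\\
\mathcal E_u(x_1,\dots,x_\ell)\coloneqq\int_{[0,1]^\ell}\prod_{j=1}^\ell\frac{(e^{ux_j/2}s_{j+1}-e^{-ux_j/2}s_j)_+^{x_j-1}}{\Gamma(x_j)}\,ds_j .
\end{gather*}

\begin{theorem}\label{thm:hodge}
For all $x_1,\dots,x_n>0$ the series $\mathcal H_n$ converges for small $u$ and continues analytically to all $u>0$. With $D_\sigma$ as in case \textup{(C)} and Hankel contours for the $y_j$, we have
\begin{align*}
u^{X+n-2}\prod_j\frac{x_j^{x_j}}{\Gamma(x_j)}\cdot\mathcal H_n(x;u)
&=\frac1X\oint\sum_{\sigma\in\Sn}D_\sigma(y)\exp\Bigl(\sum_iy_{\sigma(i)}(e^{ut_i}-e^{ut_{i-1}})\Bigr)\prod_j\frac{y_j^{-x_j}dy_j}{2\pi\I}\\
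&=\sum_{[I_1,\dots,I_\ell]}(-1)^{\ell-1}\mathcal E_u(x_{I_1},\dots,x_{I_\ell})
=\frac1X\int_P\prod_j\frac{\xi_j^{x_j-1}}{\Gamma(x_j)}\,d\xi .
\end{align*}
\end{theorem}

Let $\mu=(\mu_1,\dots,\mu_n)$ be a partition of $d$. Let $H_{g,\mu}$ be the weighted number of connected genus $g$ covers of $\mathbb P^1$ with labelled poles of orders $\mu_j$ and $r=2g-2+d+n$ fixed simple branch points. Put $H_\mu(u)\coloneqq\sum_gH_{g,\mu}u^r/r!$. The ELSV formula~\cite{ELSV} states that
\begin{equation}\label{eq:elsv}
H_\mu(u)=u^{d+n-2}\prod_j\frac{\mu_j^{\mu_j}}{\mu_j!}\cdot\mathcal H_n(\mu;u).
\end{equation}
So at $x=\mu$ the polyhedral formula of Theorem~\ref{thm:hodge} reads
\begin{equation}\label{eq:hurwitz}
H_\mu(u)=\frac1d\int_P\prod_{j=1}^n\frac{\xi_j^{\mu_j-1}}{\mu_j!}\,d\xi .
\end{equation}
For instance, $H_{(2,1)}(u)=\zeta(2u)^3/12=4\,u^3/3!+40\,u^5/5!+\cdots$.

For $c>0$ put $a\coloneqq c/(e^c-1)$, $b\coloneqq ae^c=a+c$, $\vartheta\coloneqq c\,\partial_c$, and
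\begin{gather*}
N_k\coloneqq\frac{k^k}{(k-1)!}\int_a^b\eta^{k-1}e^{-k\eta}d\eta,\qquad\rho_k\coloneqq\vartheta\log N_k,\\
\Psi\coloneqq\zeta(c)^{d-1}\prod_jN_{\mu_j},\qquad\cI\coloneqq\sum_j\mu_j(1-\rho_{\mu_j}).
\end{gather*}

\begin{theorem}\label{thm:asym}
Let $c>0$ minimize $c^{-r}\Psi(c)$. As $g\to\infty$, uniformly over all $d\ge2$ and all partitions $\mu$ of $d$,
\[
H_{g,\mu}\sim\frac{r!}{d!\prod_j\mu_j}\Bigl(\frac dc\Bigr)^r\,\Psi(c)\sqrt{\frac{2\,\cI(c)}{\pi d\;\vartheta^2\log\Psi(c)}} .
\]
\end{theorem}

\section{Okounkov formula revisited}\label{sec:proof}

Let $f(S)\coloneqq\inf_{\xi\in Q}\xi_S$. This function is additive under Minkowski sums, and the summands of~\eqref{eq:Q} contribute as follows:
\begin{itemize}
\item the segments together give $-\frac\beta2x_S(X-x_S)$;
\item $k\Delta_T$ gives $k\one[T\subset S]$ for $k>0$, and $k\one[T\cap S\ne\emptyset]$ for $k<0$;
\item the ray of $(i,j)$ gives $-\infty$ if $j\in S$ and $i\notin S$, and $0$ otherwise.
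\end{itemize}
Hence $f$ is supermodular: $f(S\cup S')+f(S\cap S')\ge f(S)+f(S')$. The normal cones of every summand are unions of cones of the braid arrangement. Therefore $Q$ is cut out of the hyperplane $H=\{\xi_{[n]}=f([n])\}$ by the inequalities $\xi_S\ge f(S)$. We call an ordered partition \emph{admissible} if all $f(S_i)$ are finite.

\begin{lemma}\label{lem:chains}
Let $f$ be any supermodular function with values in $\R\cup\{-\infty\}$ and $f(\emptyset)=0$. If $\xi_{[n]}=f([n])$, then
\[
\sum_{(I_1,\dots,I_\ell)}(-1)^{\ell-1}\prod_{i=1}^{\ell-1}\one[\xi_{S_i}<f(S_i)]=\one[\xi_S\ge f(S)\text{ for all }S].
\]
\end{lemma}

\begin{lemma}\label{lem:law}
For every ordered partition and all $y_1,\dots,y_\ell$ with small real parts,
\[
M\,\E\Bigl[\one_{\mathrm{adm}}\prod_{i=1}^\ell e^{y_i(f(S_i)-f(S_{i-1}))}\prod_{j\in I_i}\hat p_j(y_i)\Bigr]
=\prod_{i=1}^\ell\exp\Bigl(\frac{\omega_{I_i}}2+m_{I_i}(y_i+\bar t_i)+\int_{t_{i-1}}^{t_i}U(y_i+t)\,dt\Bigr).
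\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
We begin with a remark on case (C). Each of $A_x$, $p_j$, and their exponential tilts has, for some $t>0$, Gaussian variance at least $t\beta$ and L\'evy measure at least $t\nu$ on $[-1,1]$. So its Fourier transform is $O(|e^{tU(\I y)}|)$ and is integrable. These functions are therefore bounded and continuous.

\subsubsection{Cutting the cycle}
In each term of~\eqref{eq:ok} rotate the cycle so that $s_1$ is the smallest variable. In case (C) this determines the rotation almost everywhere. In case (L) the positions of the minimum divide the cycle into arcs, and we start with the arc that contains the label $1$.

Write $s_{i+1}=s_1+r_i$, with $r_0=r_\ell=0$. Summation by parts gives
\[
-\sum_ix_{I_i}\frac{r_{i-1}+r_i}2=\sum_i\bar t_i(r_i-r_{i-1}),
\]
and the integral of $e^{-Xs_1}$ is $1/\mathsf X$. Thus
\begin{equation}\label{eq:cut}
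\GO=\frac1{\mathsf X}\sum_{(I_1,\dots,I_\ell)}(-1)^{\ell-1}\int\prod_{i=1}^\ell B_i(r_i-r_{i-1})\prod_{i=1}^{\ell-1}dr_i,\qquad
B_i(r)\coloneqq e^{\omega_{I_i}/2+\bar t_ir}A_{x_{I_i}}(r-m_{I_i}).
\end{equation}
In case (C) the domain is $r_i>0$. In case (L) it is $r_i>0$ if $1\notin S_i$ and $r_i\ge0$ if $1\in S_i$. For integers this is the same as $r_i>-\epsilon_{S_i}$.

\subsubsection{The sum over faces}
The Laplace transform of $\prod_iB_i(q_i)$ is the right hand side of Lemma~\ref{lem:law}. Let $p_I$ be the convolution of the $p_j$, $j\in I$. Then
\[
\prod_iB_i(q_i)=M\,\E\Bigl[\one_{\mathrm{adm}}\prod_ip_{I_i}\bigl(q_i-f(S_i)+f(S_{i-1})\bigr)\Bigr].
\]
This holds for all $q$, since in case (C) both sides are continuous. Substitute $r_i=f(S_i)-\xi_{S_i}$. The integral in~\eqref{eq:cut} becomes
\[
M\,\E\int_H\prod_{i=1}^{\ell-1}\one[\xi_{S_i}<f(S_i)]\prod_jp_j(-\xi_j)\,d\xi,
\]
with $\xi-\epsilon$ in place of $\xi$ inside the indicators in case (L). It is finite, being at most $M\sup p_1$. Lemma~\ref{lem:chains} now gives $\GO=\GP$. The term with $\ell=1$ is the integral over all of $H$, which proves the bounds.

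\subsubsection{The sum over vertices}
For an admissible $\sigma$ let $v_\sigma$ be the point with the coordinates $f(S_i)-f(S_{i-1})$ in the positions $\sigma(i)$. We use Brion's theorem~\cite{Bri} in the following form, see~\cite{BP}. Given a triangulation of the normal fan of a pointed polyhedron, the integral (or lattice sum) of $e^{\langle y,\xi\rangle}$ over the polyhedron equals, where it converges absolutely, the sum of the meromorphically continued integrals (or sums) over the duals of the maximal cones, placed at the corresponding vertices.

For $Q$ these are the cones $v_\sigma+\sum_ik_i(e_{\sigma(i)}-e_{\sigma(i+1)})$, $k_i\ge0$, with $\sigma$ admissible. The integer points of such a cone shifted by $\epsilon$ are given by the integers $k_i\ge\one[1\in S_i]$. In both cases we obtain
\begin{equation}\label{eq:brion}
\int_Qe^{\langle y,\xi\rangle}d\xi=\sum_{\sigma\text{ admissible}}D_\sigma(y)\,e^{\langle y,v_\sigma\rangle},\qquad\operatorname{Re}y_1<\dots<\operatorname{Re}y_n .
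\end{equation}
Insert $p_j(-\xi_j)=\int\hat p_j(y_j)e^{y_j\xi_j}dy_j/2\pi\I$ into $\GP$. Fubini's theorem applies: the $\hat p_j$ are integrable on the contours, and for real $y$ the expectation of~\eqref{eq:brion} is finite by Lemma~\ref{lem:law}. Equation~\eqref{eq:brion} and Lemma~\ref{lem:law} with $\ell=n$ then give $\GP=\GB$.\qed

\subsection{Technical lemmas}

\subsubsection{Proof of Lemma~\ref{lem:chains}}
This is an identity of Brianchon--Gram type, and we prove it by a conical contraction in the sense of Quillen. The function $F(S)=f(S)-\xi_S$ is supermodular and vanishes at $\emptyset$ and $[n]$. The left hand side is $1$ minus the Euler characteristic of the order complex of the poset $\mathcal P=\{S:F(S)>0\}$. If $\mathcal P$ is empty, both sides equal $1$. Otherwise let $S_*$ maximize $F$. For $S\in\mathcal P$ we have
\[
F(S\cup S_*)\ge F(S)+F(S_*)-F(S\cap S_*)\ge F(S)>0.
\]
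So the inclusions $S\subset S\cup S_*\supset S_*$ contract $\mathcal P$ to a point, and both sides vanish.\qed

\subsubsection{Proof of Lemma~\ref{lem:law}}
Call a pair $i<j$ an inversion if $j$ lies in an earlier block than $i$. The partition is admissible exactly when no inversion is an edge of $G$. This event is independent of the $\mathcal N_T$ and has probability $\exp(-\sum_{\mathrm{inv}}\omega_{ij})$. Since $2\bar t_i=\sum_{i'<i}x_{I_{i'}}-\sum_{i'>i}x_{I_{i'}}$, we have
\begin{equation}\label{eq:inv}
\frac{\omega_{[n]}}2-\sum_{\mathrm{inv}}\omega_{ij}=\sum_i\Bigl(\frac{\omega_{I_i}}2+m_{I_i}\bar t_i\Bigr).
\end{equation}

Now condition on admissibility. The segments add $\beta\int_{t_{i-1}}^{t_i}t\,dt$ to the increment $f(S_i)-f(S_{i-1})$. A summand $k\Delta_T$ adds $k$ to exactly one increment: that of the last block meeting $T$ if $k>0$, and that of the first such block if $k<0$. We have
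\[
\sum_{\emptyset\ne T\subset S}w_T(k)=\frac{e^{-|k|X/2}}{|k|}\bigl(e^{|k|x_S}-1\bigr).
\]
Apply this to $S_i$ and $S_{i-1}$ if $k>0$, and to their complements if $k<0$. In both cases the sum of $w_T(k)$ over the sets $T$ assigned to the $i$-th block, singletons included, is $\int_{t_{i-1}}^{t_i}e^{kt}dt$. The singletons are accounted for by the factors $\hat p_j$. By the exponential formula for Poisson processes, the logarithm of the conditional expectation is
\[
\sum_i\Bigl(m_{I_i}y_i+\int_{t_{i-1}}^{t_i}\Bigl[U(y_i)+\beta y_it+\int(e^{ky_i}-1)(e^{kt}-1)\,\nu(dk)\Bigr]dt\Bigr).
\]
The square bracket equals $U(y_i+t)-U(t)$. Together with~\eqref{eq:inv} and the definition of $M$, this proves the lemma.\qed

\section{The Hodge integrals}\label{sec:hodge}

\subsection{Geometric meaning of the lattice case}
We use the operators of~\cite{OP1} on the infinite wedge space,
\[
\mathsf E_m(x)=\sum_{k\in\Z+1/2}e^{x(k-m/2)}E_{k-m,k}+\frac{\delta_{m,0}}{\zeta(x)},\qquad\alpha_m=\mathsf E_m(0)\quad(m\ne0).
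\]

\begin{proposition}\label{prop:fock}
In case \textup{(L)}, if $\nu=\sum\nu_k\delta_k$ has finite support, then
\[
e^{X\nu(\Z)}\,\GO=\Bigl\langle e^{\sum_{k>0}\nu_{-k}\alpha_k/k}\;\mathsf E_{-m_1}(x_1)\cdots\mathsf E_{-m_n}(x_n)\;e^{\sum_{k>0}\nu_k\alpha_{-k}/k}\Bigr\rangle^\circ,
\]
where $\circ$ denotes the joint cumulant of the $n$ middle operators for the normalized expectation.
\end{proposition}

\begin{proof}
Label the basis by $s=-k$, so that the vacuum occupies $s>0$, and let $\Pi$ project onto $s>0$. Then $\mathsf E_{-m}(x)$ is the action, without normal ordering, of the matrix $K_{x,m}(s,s')=e^{-x(s+s')/2}\delta_{s'-s,m}$. These matrices satisfy
\[
K_{x,m}K_{x',m'}=e^{(xm'-x'm)/2}K_{x+x',m+m'}.
\]
Moving the two exponentials to the opposite vacua conjugates $K_{x,m}$ into
\[
\tilde K_{x,m}=e^{x\nu(\Z)}\sum_rA_x(r)K_{x,m+r},
\]
and the product rule is preserved. By Wick's theorem the cumulant is the coefficient of $z_1\cdots z_n$ in $\operatorname{tr}\log\bigl(\Pi\prod_j(1+z_j\tilde K_{x_j,m_j})\Pi\bigr)$, computed on the image of $\Pi$. Expanding the logarithm gives~\eqref{eq:ok}.
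\end{proof}

Thus Theorem~\ref{thm:main} applies to the following generating functions.
\begin{itemize}
\item For $m=0$ the cumulant generates the connected stationary Gromov--Witten invariants of $\mathbb P^1$ relative to two points~\cite{OP1}.
\item For $m_j=-\mu_j$, $x_j=u\mu_j$, and $\nu$ supported on $\{1,\dots,d\}$, it generates the connected double Hurwitz numbers with first profile $\mu$~\cite{Ok00,Joh}.
\item If moreover $\nu_k=1/\zeta(k\hbar)$ and $u=\tau\hbar$ with $\tau,\hbar>0$, then by the Mari\~no--Vafa formula~\cite{LLZ,OP3} it equals
\[
\sum_g\hbar^{2g-2+n}(\tau^2+\tau)^{g-1+n}\prod_j\mu_j\binom{(\tau+1)\mu_j-1}{\mu_j-1}\int_{\Mgn}\frac{\Lambda(1)\Lambda(\tau)\Lambda(-1-\tau)}{\prod_j(1-\mu_j\psi_j)} .
\]
\end{itemize}

\begin{remark}
For $U=0$ and integral $x_j/\log q$, the equality $\GO=\GP$ is a form of Reineke's count~\cite{Rei} of stable quiver representations over $\mathbb F_q$ with all dimensions equal to one.
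\end{remark}

\subsection{Single Hurwitz numbers}
For $d\ge2$ divide $[d]$ into blocks of sizes $\mu_1,\dots,\mu_n$. Let $R_\mu$ be the polytope of non-negative $(d-1)\times d$ matrices in which every row has sum $d$ and the $j$-th block of columns has total sum $(d-1)\mu_j$. For $\mu=(1^d)$ its faces were counted in~\cite{Pak}.

\begin{proposition}\label{prop:hurwitz}
Equation~\eqref{eq:hurwitz} holds. The polytope $R_\mu$ is simple, and if $(h_0,\dots,h_D)$ is its $h$-vector, then
\begin{equation}\label{eq:hvector}
H_\mu(u)=\frac{\zeta(u)^{d+n-2}}{d!\prod_j\mu_j}\sum_{i=0}^Dh_i\,e^{u(i-D/2)} .
\end{equation}
\end{proposition}

\begin{proof}
Equation~\eqref{eq:hurwitz} is trivial for $d=1$, so let $d\ge2$. By~\cite{Ok00,Joh}, $d!\prod\mu_j\cdot H_\mu(u)$ is the connected vacuum expectation of the $d+n$ operators $\alpha_1,\dots,\alpha_1,\mathsf E_{-\mu_1}(u\mu_1),\dots,\mathsf E_{-\mu_n}(u\mu_n)$. Apply Proposition~\ref{prop:fock} and Theorem~\ref{thm:main} with $U=0$, letting the first $d$ variables $x_i$ tend to $0$.

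The graph $G$ is then bipartite. It is described by the sets $T_1,\dots,T_d\subset[n]$ of neighbours of the first $d$ vertices, and an edge ending at $j$ has $\omega=u\mu_j$. The graph contributes when the cone $Q$ contains $(1,\dots,1,-\mu_1,\dots,-\mu_n)-\epsilon$. With $N=d+n$, this means that $G$ carries a flow with supplies $\frac1N,1+\frac1N,\dots,1+\frac1N$ and demands $\mu_j-\frac1N$. By Hall's theorem this happens exactly when all $T_i$ are non-empty and
\begin{equation}\label{eq:dragon}
\#\{i\ge2:T_i\subset S\}<\mu_S\qquad\text{for all }S\ne\emptyset.
\end{equation}
Put $w_T=e^{-du/2}\prod_{j\in T}(e^{u\mu_j}-1)$. The sum over $T_1$ gives $\sum_Tw_T=\zeta(du)=\mathsf X$, so
\begin{equation}\label{eq:tuples}
d!\prod_j\mu_j\cdot H_\mu(u)=\sum_{T_2,\dots,T_d\ne\emptyset\text{ with }\eqref{eq:dragon}}w_{T_2}\cdots w_{T_d}.
\end{equation}

Postnikov~\cite[Section 9]{Pos} proved that the volume of $\sum_{J\subset[d]}y_J\Delta_J$, $y_J\ge0$, is $\frac1{(d-1)!}\sum y_{J_1}\cdots y_{J_{d-1}}$. The sum is over the tuples in which any $k\ge1$ of the sets cover at least $k+1$ points. Let $\tilde T\subset[d]$ be the union of the blocks indexed by $T$. Then~\eqref{eq:tuples} is $(d-1)!$ times the volume of $\sum_Tw_T\Delta_{\tilde T}$. This polytope consists of the non-negative vectors whose block sums lie in $\sum_Tw_T\Delta_T=P$. Its volume is therefore $\int_P\prod_j\xi_j^{\mu_j-1}/(\mu_j-1)!\,d\xi$, which proves~\eqref{eq:hurwitz}.

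Next, regard the entries of a matrix as edges between rows and blocks. Since $d$ and $d-1$ are coprime, the support of every point of $R_\mu$ is a connected spanning graph. So the vertices are supported on spanning trees, and $R_\mu$ is simple of dimension $D=d(d-1)-(d+n-2)$. Its faces correspond to the sets $K$ of entries that contain the support of a vertex, and have dimension $|K|-(d+n-2)$. By Hall's theorem these are the $K$ for which the sets of blocks met by the rows are non-empty and satisfy~\eqref{eq:dragon}. With $q=e^u$, we can thus rewrite~\eqref{eq:tuples} as
\[
q^{-d(d-1)/2}\sum_K(q-1)^{|K|}=q^{-d(d-1)/2}(q-1)^{d+n-2}\sum_ih_iq^i.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hodge}}
The function $f(S)=e^{-uX/2}(e^{ux_S}-1)$ is strictly supermodular. So $P\subset\R^n_{>0}$ is combinatorially a permutohedron, and its vertices $v_\sigma$ have the coordinates $e^{ut_i}-e^{ut_{i-1}}$. We compare each expression in the theorem with the integral over $P$.

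\subsubsection{The formula of Buryak type}
Insert Hankel's formula $\xi^{x-1}/\Gamma(x)=\oint e^{y\xi}y^{-x}dy/2\pi\I$ and apply~\eqref{eq:brion} to $P$. Since $P$ is compact, that identity holds for all $y$.

\subsubsection{The formula of Okounkov type}
Rotate each cycle so that $s_1$ is the largest variable, and put $s_{i+1}=s_1r_i$, with $r_0=r_\ell=1$. The integral over $s_1$ is $\int_0^1s_1^{X-1}ds_1=1/X$. Substitute $\xi_{S_i}=e^{ut_i}r_i-e^{-uX/2}$. The condition $r_i<1$ becomes $\xi_{S_i}<f(S_i)$, and the $i$-th linear form becomes $e^{-u\bar t_i}\xi_{I_i}$. The conditions $r_i>0$ follow from $\xi_{I_i}>0$. The exponential factors cancel against the Jacobian, because $\sum_ix_{I_i}\bar t_i=0$ and $\sum_{i=1}^\ell\bar t_i=\sum_{i=1}^{\ell-1}t_i$. The functions $\xi_+^{x-1}/\Gamma(x)$ form a convolution semigroup, so Lemma~\ref{lem:chains} gives the integral over $P$.

\subsubsection{The $n$-point function}
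Let
\[
\mathcal H'\coloneqq\frac{u^{2-n-X}}{X\prod_jx_j^{x_j}}\int_P\prod_j\xi_j^{x_j-1}d\xi=\frac1{X\prod_jx_j}\int_{P'}\prod_j\Bigl(1+\frac{u\xi_j'}{x_j}\Bigr)^{x_j-1}d\xi',\qquad P=ux+u^2P'.
\]
The vertices of $P'$ are entire in $u$, with Taylor coefficients polynomial in $x$. Subdivide $P'$ barycentrically and pull each piece back to the standard simplex. The Jacobians have constant signs for $u,x_j>0$. Hence $\mathcal H'$ is analytic near the half-line $u\ge0$, and its Taylor coefficients at $u=0$ are rational in $x$. By~\eqref{eq:elsv} and Proposition~\ref{prop:hurwitz} they agree with those of $\mathcal H_n$ on $\Z_{>0}^n$, and therefore everywhere.\qed

\section{Large genus asymptotics}\label{sec:asym}

Let $\phi(\eta)\coloneqq\eta-\log\eta$, $\gamma\coloneqq\frac c2\coth\frac c2-1$, and $L\coloneqq\gamma/c$. Then
\[
L\asymp\min(c,1),\qquad\phi(a)=\phi(b)=1+\gamma+\log(\zeta(c)/c).
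\]
All implied constants are independent of $c$, $k$, and $\mu$. The number $N_k$ is the mass of $[a,b)$ for the gamma law $\frac{k^k}{(k-1)!}e^{-k\phi(\eta)}d\eta/\eta$. Let $\mathbb P_k$ be this law conditioned on $[a,b)$. In the coordinate $t\in\R/\Z$ given by $\eta=ae^{ct}$, $0\le t<1$, its density is
\[
\rho_ke^{k\chi(t)},\qquad\chi(t)\coloneqq\phi(a)-\phi(ae^{ct}).
\]
Put $z\coloneqq k\gamma$ and $G_k\coloneqq z-1+\rho_k$.

\begin{lemma}\label{lem:est}
\textup{(1)} Under $\mathbb P_k$, the variable $k(\eta-1)$ has mean $0$ and variance $k(1-\rho_k)$.

\textup{(2)} We have $\rho_k\le e^{-z}$, $1-\rho_k\asymp\min(1,z)$, and $G_k\asymp z(1-\rho_k)$.

\textup{(3)} We have $\vartheta\rho_k=O(1-\rho_k)$, and both $\vartheta G_k$ and $\vartheta^2G_k$ are $O(G_k)$.

\textup{(4)} The mean $F_k$ of $e^{2\pi\I t}$ under $\mathbb P_k$ satisfies $|F_k|^{-2}-1=O\bigl(1/(c^2k(1-\rho_k))\bigr)$.
\end{lemma}

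We prove the lemma in Section~\ref{sec:est}. The main step towards Theorem~\ref{thm:asym} is the following.

\begin{proposition}\label{prop:gf}
If $L^2\cI\to\infty$, then $d!\prod_j\mu_j\cdot H_\mu(c/d)\sim\Psi\sqrt{\cI/d}$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:gf}}
We first show that $P$ is a fundamental domain. We then follow the method of the Bernstein--von Mises theorem, cf.~\cite{IH}. A factor analogous to $1-\rho_k$ occurs for intrinsic means on a circle~\cite{HH}.

\subsubsection{The polytope as a fundamental domain}
Take $x=\mu$ and $u=c/d$. In the coordinates $\eta_j=d\xi_j/(\mu_j\zeta(c))$ the polytope $P$ is given by
\[
\sum_j\mu_j\eta_j=d,\qquad\frac1d\sum_{j\in S}\mu_j\eta_j\ge\frac{e^{c\mu_S/d}-1}{e^c-1}.
\]
Let $\Phi(\eta)=\sum_j\mu_j\phi(\eta_j)$, and let $(\theta,k)\in\R\times\Z^n$ act on $\R^n_{>0}$ by $\eta_j\mapsto e^{\theta+ck_j}\eta_j$. We claim that $\eta$ minimizes $\Phi$ on its orbit if and only if $\eta\in P$.

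Minimality in $\theta$ means that $\sum\mu_j\eta_j=d$. For such $\eta$, minimality on the whole orbit means that
\begin{equation}\label{eq:voronoi}
\frac1d\sum_j\mu_j\eta_je^{ck_j}\ge e^{c\bar k}\quad\text{for all }k\in\Z^n,\qquad\bar k\coloneqq\frac1d\sum_j\mu_jk_j.
\end{equation}
The vectors $k\in\{0,1\}^n$ give the inequalities of $P$. For the converse it suffices to check~\eqref{eq:voronoi} at a vertex of $P$. There $\mu_j\eta_j/d=a\int_{J_j}e^{ct}dt$, where the intervals $J_j$ of lengths $\mu_j/d$ tile $[0,1)$. The disjoint union $J=\bigsqcup_j(J_j+k_j)$ has measure $1$ and barycentre $\bar k+\frac12$. Subtracting from $e^{ct}$ its chord over $[\bar k,\bar k+1]$, we see that $a\int_Je^{ct}dt\ge a\int_{\bar k}^{\bar k+1}e^{ct}dt=e^{c\bar k}$. This proves the claim.

For non-constant $k$, equality in~\eqref{eq:voronoi} holds only on a null set. So $(\eta,\theta)\mapsto e^\theta\eta$ identifies $P\times\R/c\Z$ with the torus $\R_{>0}^n/\Z^n$, up to null sets.

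\subsubsection{An exact formula}
Let $\bar\Phi$ be the minimum of $\Phi$ on $\Z^n$-orbits. It is attained in $[a,b)^n$, so $\mathbb P=\prod_j\mathbb P_{\mu_j}$ is the law on the torus with density proportional to $e^{-\bar\Phi}$. Let $q_\eta(\theta)$ be the probability density on $\R/c\Z$ proportional to $e^{-\bar\Phi(e^\theta\eta)}$. Write $\prod d\eta_j/\eta_j=d\theta\,d\lambda$, where $\lambda$ is a measure on the simplex $\sum\mu_j\eta_j=d$, and put $C=\prod\mu_j^{\mu_j}/(\mu_j-1)!$. Integration over $P\times\R/c\Z$ gives
\[
\prod_jN_{\mu_j}\cdot\E\max q_\eta=C\int_Pe^{-\Phi}d\lambda .
\]
On the simplex we have $\Phi(e^\theta\eta)=\Phi(\eta)+d\cdot(e^\theta-1-\theta)$. So the Dirichlet law with parameters $\mu$ is $C\Theta e^{-\Phi}d\lambda$, where
\[
\Theta=\int_\R e^{-d\cdot(e^\theta-1-\theta)}\,d\theta\sim\sqrt{2\pi/d}.
\]
By~\eqref{eq:hurwitz}, $d!\prod\mu_j\cdot H_\mu(c/d)$ is $\zeta(c)^{d-1}$ times the Dirichlet probability of $P$. Therefore
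\[
d!\prod_j\mu_j\cdot H_\mu(c/d)=\Psi\,\Theta\;\E\max q_\eta .
\]
Our hypothesis implies $d\ge\cI\to\infty$ and $c^2\cI\to\infty$. Put $\tilde q(s)=\cI^{-1/2}q_\eta(s\,\cI^{-1/2})$. It remains to prove that $\E\max\tilde q\to(2\pi)^{-1/2}$.

\subsubsection{The local shape}
We have $q_\eta'/q_\eta=-\Sigma(\theta)$, where $\Sigma(\theta)=\sum_j\mu_j(\eta_j(\theta)-1)$ and $\eta_j(\theta)$ is the representative of $e^\theta\eta_j$ in $[a,b)$. By Lemma~\ref{lem:est}(1), $\Delta\coloneqq\Sigma(0)/\sqrt{\cI}$ has mean $0$ and variance $1$.

Let $|\theta|\le L/2$ and $k=\mu_j$. The jump $e^\theta\eta_j-\eta_j(\theta)$ is $O(c)$, and it vanishes unless the coordinate $t$ of $\eta_j$ lies within $|\theta|/c$ of $0\in\R/\Z$. Since $|\chi'|\le c^2$, in that range $k\chi\le z|\theta|/L\le z/2$. So the density there is at most $e^{-z/2}$, and it equals $\rho_k+O((1-\rho_k)|\theta|/L)$. The jump has mean $\int_0^\theta e^{\theta-s}\rho_ke^{k\chi(-s/c)}ds$ and variance $O(c|\theta|e^{-z/2})$. Summing over $j$, we find that
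\[
\Sigma(\theta)-e^\theta\Sigma(0)\quad\text{has mean }\cI\theta\,\bigl(1+O(|\theta|/L)\bigr)\text{ and variance }O(\cI|\theta|/L).
\]
Hence $\tilde q'(s)/\tilde q(s)+\Delta+s\to0$ in mean square, uniformly for bounded $s$. Integrating, we get
\begin{equation}\label{eq:local}
\log\tilde q(s)-\log\tilde q(0)+s\Delta+s^2/2\to0\quad\text{in probability, locally uniformly in }s.
\end{equation}

\subsubsection{The tails}
If $\eta$ has law $\mathbb P$ and $\theta$ is drawn from $q_\eta$, then $e^\theta\eta$ again has law $\mathbb P$. This has two consequences. First,
\begin{equation}\label{eq:fisher}
\E\int(\tilde q')^2/\tilde q=\E\Delta^2=1.
\end{equation}
Second, consider $W(\eta)=\cI^{-1}\sum_j\mu_j(1-\rho_{\mu_j})\,e^{2\pi\I t(\eta_j)}/F_{\mu_j}$. It has mean $1$ and, by Lemma~\ref{lem:est}(4), variance $O(1/(c^2\cI))$. Since $W(e^\theta\eta)=e^{2\pi\I\theta/c}W(\eta)$, the variable $\theta\sqrt{\cI}$, with $|\theta|\le c/2$, is tight. In other words, $\limsup\E\int_{|s|>K}\tilde q$ tends to $0$ as $K\to\infty$.

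Together with~\eqref{eq:local}, this shows that $\tilde q(s)-(2\pi)^{-1/2}e^{-(s+\Delta)^2/2}\to0$ in probability, locally uniformly. On the arc $|s|\ge K$ the oscillation of $\tilde q$ is at most $(\int_{|s|\ge K}\tilde q)^{1/2}(\int(\tilde q')^2/\tilde q)^{1/2}$, which is small in probability for large $K$. Thus $\max\tilde q\to(2\pi)^{-1/2}$ in probability. Finally,
\[
\max\tilde q\le(c^2\cI)^{-1/2}+\Bigl(\int(\tilde q')^2/\tilde q\Bigr)^{1/2}
\]
is bounded in mean square by~\eqref{eq:fisher}. So the expectations converge as well.\qed

\subsection{Proof of Theorem~\ref{thm:asym}}
We have $\vartheta\log\Psi=d+n-1-\gamma+\sum_jG_{\mu_j}$. This tends to $d+n-1<r$ as $c\to0$, and to $\infty$ as $c\to\infty$. So a minimum point exists, and it satisfies
\begin{equation}\label{eq:saddle}
\sum_jG_{\mu_j}-\gamma=2g-1.
\end{equation}
Put $V=\vartheta^2\log\Psi(c)$. Passing to subsequences, we may assume that either $\mu$ is fixed or $d\to\infty$.

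If $\mu$ is fixed, then $c\to\infty$, $r=(d-1)c/2+o(1)$, $\Psi\sim e^r$, $V\sim r$, and $\cI\to d$. By Stirling's formula the assertion becomes $H_{g,\mu}\sim2\binom d2^r/(d!\prod\mu_j)$. This follows from~\eqref{eq:hvector}, since $h_0=h_D=1$.

Let $d\to\infty$. By Lemma~\ref{lem:est}(2), $\sum_jG_{\mu_j}\asymp\gamma\cI$, so $\gamma\cI\to\infty$ by~\eqref{eq:saddle}. We have $L^2\cI\asymp\gamma\cI$ for $c\le1$ and $L^2\cI\asymp d$ for $c\ge1$. Thus $L^2\cI\to\infty$, and~\eqref{eq:saddle} gives $\gamma\cI\asymp g$. By Lemma~\ref{lem:est}(3), on $[c/2,2c]$ we have $\vartheta\log\cI=O(1)$ and $\vartheta^i\log\Psi=O(g)$ for $i=2,3$. We may assume that $V/g\to v$.

The $h$-vector of a simple polytope is non-negative and symmetric, and $\zeta(u)/u=\int_{-1/2}^{1/2}e^{us}ds$. So~\eqref{eq:hvector} shows that, as a function of $c$, $H_\mu(c/d)$ is proportional to $c^{d+n-2}\,\E e^{cY}$ for a bounded symmetric random variable $Y$. Let $\E_c$ refer to the law of $Y$ tilted by $e^{cY}$. Then
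\begin{equation}\label{eq:coef}
\frac{H_{g,\mu}\,(c/d)^r}{r!\,H_\mu(c/d)}=2\,\E_c\Bigl[\one[Y>0]\,e^{-cY}\frac{(cY)^{2g}}{(2g)!}\Bigr].
\end{equation}
Apply Proposition~\ref{prop:gf} at $c$ and at $c(1+s/\sqrt g)$, and expand $\log\Psi$ by Taylor's formula. For each real $s$ this gives
\[
\E_c\exp\bigl(s(cY-2g)/\sqrt g\bigr)\to e^{(v-2)s^2/2}.
\]
Hence $v\ge2$, and $Z=(cY-2g)/\sqrt g$ converges in law to a centred normal variable of variance $v-2$. By Stirling's formula, $\sqrt{4\pi g}$ times the bracket in~\eqref{eq:coef} is a bounded function of $Z$ that converges locally uniformly to $e^{-Z^2/4}$. So~\eqref{eq:coef} is asymptotic to $\sqrt{2/(\pi V)}$. Proposition~\ref{prop:gf} completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:est}}\label{sec:est}
(1) Integration by parts gives $\E[k(1-\eta)h(\eta)]=\rho_k(h(b)-h(a))/c-\E[\eta h'(\eta)]$. Take $h=1$ and $h=1-\eta$.

(2) The function $\chi$ is concave and non-negative on $[0,1]$, with mean $\gamma$, and $\rho_k^{-1}=\int_0^1e^{k\chi}dt$. Favard's inequality states that $\int_0^1h(\chi)\,dt\le\frac1{2\gamma}\int_0^{2\gamma}h$ for such $\chi$ and any convex $h$. Together with Jensen's inequality it gives $2z/(e^{2z}-1)\le\rho_k\le e^{-z}$. Hence $z\coth z-1\le G_k\le z-1+e^{-z}$, and the claims follow.

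(3) Up to a factor independent of $c$, $\rho_k$ equals $ce^{-k\phi(a)}/N_k$, and $\vartheta\phi(a)=\gamma+\vartheta\gamma$. Therefore
\[
\vartheta\rho_k=-\rho_k(k\,\vartheta\gamma+G_k),\qquad\vartheta G_k=k(1-\rho_k)\,\vartheta\gamma-\rho_kG_k.
\]
Now use (2) and the fact that $\vartheta\gamma$ and $\vartheta^2\gamma$ are $O(\gamma)$.

(4) Suppose first that $z\ge z_0$, with $z_0$ a large constant. Chernoff's bound gives $1-N_k\le2e^{-k(\phi(a)-1)}\le2e^{-z}$. So $\E\log^2\eta=O(1/k)$ under $\mathbb P_k$, as it is under the gamma law. Thus $1-|F_k|^2=O(1/(kc^2))$. This suffices, because $kc^2\ge12z_0$.

If $z\le z_0$, then $c$ is bounded and $c^2k(1-\rho_k)\asymp z^2$, so we need to bound $|F_k|/z$ from below. The number $F_k/(z\rho_k)$ is the first Fourier coefficient of $h=(e^{z\chi/\gamma}-1)/z$. This function extends continuously to $z=0$, and to $c=0$, where $\chi/\gamma=6t(1-t)$. It is always non-constant and unimodal on the circle. Choose $t_0$ with $h(t_0)=h(t_0+\frac12)$. Then $(h(t)-h(t_0))\sin2\pi(t-t_0)$ has constant sign, so the coefficient is non-zero. Compactness in $(c,z)$ gives the bound.\qed

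\subsection{Final remarks}
The polyhedral formula depends on the positivity of $\nu$, so we obtain no such formula for the potentials $y^r$, $r>2$, of the $r$-spin theory. For triple Hodge integrals our formulas apply under the Calabi--Yau condition and at positive integer arguments. By polynomiality, these values determine the $n$-point function in each genus.

\end{document}
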